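\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\bH}{\mathbb H}
\newcommand{\oH}{\overline{\mathbb H}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\tX}{\widetilde X}
\newcommand{\hh}{\mathfrak h}
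\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title{Analytic lattice cohomology of finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Agoston and N\'emethi categorified the equivariant geometric genera of a normal surface singularity with rational homology sphere link. They asked how their modules are related to the analytic lattice cohomology of the universal abelian covering. We extend their theorem to every normal singularity of dimension at least two and every unitary local system, and we answer the question. For any finite abelian covering there is a spectral sequence from the lattice cohomology of the covering to the direct sum of the equivariant lattice cohomologies of the base. The resulting rank inequalities hold in each degree, over every field, and for all finite Galois groups. The Betti numbers of the base are also bounded by those of the source for an arbitrary finite covering.
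\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity whose link $M$ is a rational homology sphere, and put $H=H_1(M,\Z)$. The geometric genus of the universal abelian covering $(X_a,o)$ is a sum of equivariant genera:
\begin{equation}\label{eq:add}
p_g(X_a,o)=\sum_{h\in H}p_{g,h}(X,o).
\end{equation}
In \cite{ANII}, \'Agoston and N\'emethi attach to each $h$ a weight function on the lattice of a resolution. Their main theorem says that its lattice cohomology $\bH^*_{an,h}(X,o)$ does not depend on the resolution and has Euler characteristic $p_{g,h}$.

The case $h=0$ was introduced in \cite{ANI}. It was extended to isolated singularities of higher dimension in \cite{ANhigh}, under a vanishing assumption on the exceptional divisor. N\'emethi and Schefler \cite{NS} removed such assumptions by an Independence Theorem for valuative filtrations of a ring and of a module over it. For $h\neq0$ the weight function of \cite{ANII} has a different shape, since both of its terms come from modules of twisted sections.

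These results categorify each term of \eqref{eq:add}, but not the identity itself. Question 6.5.1 of \cite{ANII} asks whether the lattice cohomology of $X_a$ is related at all to the modules $\bH^*_{an,h}(X,o)$.

\subsection{}
We first remove the restrictions on the link, the dimension and the coefficients. A \emph{unitary local system} on $(X,o)$ will be a local system $\V$ of finite rank with a flat Hermitian metric, defined outside a nowhere dense analytic subset. It has a geometric genus $p_g(X,\V)$, defined in \ref{par:data}. Two weight functions are \emph{equivalent}, $w\sim w'$, if their towers of sublevel sets have the same homotopy type (see \ref{par:tower}).

\begin{theorem}\label{th:A}
Let $(X,o)$ be a normal singularity of dimension $\geq2$, not necessarily isolated, and let $\V$ be a unitary local system on it. The weight function constructed in \ref{par:weight} is independent of the resolution and of all other choices, up to equivalence. Its lattice cohomology $\bH^*_{an}(X,\V)$ has Euler characteristic $p_g(X,\V)$. If $X$ is a surface with rational homology sphere link and $\V$ is the rank one system attached to $h\in H$, then $\bH^*_{an}(X,\V)=\bH^*_{an,h}(X,o)$.
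\end{theorem}

The main result lifts \eqref{eq:add} to this theory. Fix a coefficient field $\Bbbk$. Let $b_q(w)$ be the dimension of $\bH^q_{red}(w)$, and let $b_q(w;j)$ be the dimension of the kernel of $U^j$ on it. Let $\oH^*$ be the lattice cohomology relative to the origin of the lattice. It is finite dimensional, it equals $\bH^q$ in degrees $q>0$, and its ordinary Euler characteristic is the geometric genus.

\begin{theorem}\label{th:B}
Let $f:(Y,o)\to(X,o)$ be a finite Galois covering of normal singularities of dimension $\geq 2$, possibly ramified, with group $G$. Let $\V$ be a unitary local system on $X$. For an irreducible representation $\rho$ of $G$ put $\V_\rho={\rm Hom}_G(\rho,f_*\C)$. Let $w_Y$ and $w_\rho$ be the weight functions of $(Y,f^*\V)$ and $(X,\V\otimes\V_\rho)$. Put $e=1$ if $G$ is abelian and $e=|G|$ otherwise.

(a) One can choose $w_Y$ in its equivalence class so that $e\,w_Y$ is a sum of weight functions
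$$e\,w_Y=\sum_\rho\ \sum_{i=1}^{e\dim\rho}w_{\rho,i}\qquad\text{with }\ w_{\rho,i}\sim w_\rho .$$

(b) If $\Bbbk$ is infinite, there is a spectral sequence of vector spaces
$$E_1=\oH^*_{an}(Y,f^*\V)^{\oplus e}\ \Longrightarrow\ \bigoplus_\rho\oH^*_{an}(X,\V\otimes\V_\rho)^{\oplus\, e\dim\rho}.$$

(c) For any $\Bbbk$ there are integers $r_q\geq0$, with $r_0=\min w_Y-\sum_\rho\dim\rho\cdot\min w_\rho$, such that
$$b_q(w_Y)=\sum_\rho\dim\rho\cdot b_q(w_\rho)+r_q+r_{q+1}\qquad(q\geq0).$$

(d) For any $\Bbbk$ and any integers $j_\rho\geq0$,
$$b_q\Big(w_Y;\sum_\rho j_\rho\dim\rho\Big)\ \geq\ \sum_\rho\dim\rho\cdot b_q(w_\rho;j_\rho).$$
\end{theorem}

We omit $\V$ from the notation when it is the trivial system $\C$. In the setting of \cite{ANII}, with no assumption on the link of $X_a$, we obtain
$$\oH^*_{an}(X_a)\Longrightarrow\bigoplus_{h\in H}\oH^*_{an,h}(X,o),\qquad
\rank\bH^q_{an,red}(X_a)\geq\sum_{h\in H}\rank\bH^q_{an,red,h}(X,o).$$
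Taking Euler characteristics in the spectral sequence gives \eqref{eq:add}. For non-abelian $G$ we do not know whether the factor $e$ can be removed from (a). It cancels in (c) and (d).

One summand survives without the Galois assumption.

\begin{theorem}\label{th:C}
Let $f:(Y,o)\to(X,o)$ be any finite surjective map of normal singularities of dimension $\geq2$. Let $w_X$ and $w_Y$ be the weight functions of $(X,\V)$ and $(Y,f^*\V)$. Then $b_q(w_Y;j)\geq b_q(w_X;j)$ for all $q$, $j$ and $\Bbbk$. In particular $b_q(w_Y)\geq b_q(w_X)$.
\end{theorem}

Three natural strengthenings are false. The collection $\{\bH^*_{an,h}(X,o)\}_h$ does not determine $\bH^*_{an}(X_a)$. The spectral sequence need not degenerate at $E_1$. For a non-Galois map, $w_Y$ need not split according to the irreducible summands of $f_*\C$.

\subsection{}
There are related results on the topological side. Bodn\'ar and N\'emethi \cite{BN} proved the Seiberg--Witten analogue of \eqref{eq:add} for certain surgery manifolds. Rank inequalities in Floer homology were obtained by Karakurt and Lidman \cite{KL} for Seifert homology spheres, and by Lidman and Manolescu \cite{LM} for regular coverings of prime power degree, with coefficients in the corresponding characteristic.

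Several ingredients of our proofs have precedents. The use of Quillen's fibre theorem for independence statements appears in \cite{NS}, and our weights on cubes are a reformulation of the doubling of valuations used there. The spectral sequence comes from separating the roots of a power of $U$, an idea familiar from the deformations of link homology by Lee and Gornik \cite{Lee,Gor}. Formula \eqref{eq:minors} is a variant of the lifetime formula of Hiraoka and Shirai \cite{HS}. The main new step is the splitting (a), which rests on polynomial interpolation.

\subsection{}
Section 2 fixes the conventions. Section 3 is combinatorial: it treats sums of weight functions, independence and splitting. Section 4 collects the analytic facts about unitary local systems. Theorem \ref{th:A} is proved in section 5, and Theorems \ref{th:B} and \ref{th:C} in section 6. Section 7 contains the examples.

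\section{Preliminaries. Weighted rectangles and their cohomology}

\subsection{Definitions} We follow \cite{Nlat,ANII}.

\begin{para}{\bf Weight functions.}
Let $\cV$ be a finite set and $c$ a positive integer. The rectangle $R=[0,c]^{\cV}$ is divided into lattice cubes $\square$. A \emph{weight function} is a map $w:R\to\Z$ with $w(0)=0$ which has a constant value $w(\square)$ on the relative interior of each cube, and satisfies $w(\square')\leq w(\square)$ whenever $\square'$ is a face of $\square$. The sets $S_n=\{w\leq n\}$ are subcomplexes. Put
$$\bH^q(w)=\bigoplus_nH^q(S_n),\quad \bH^q_{red}(w)=\bigoplus_{n\geq\min w}\widetilde H^q(S_n),\quad \oH^q(w)=\bigoplus_nH^q(S_n,S_n\cap\{0\}).$$
The coefficients are $\Z$ or $\Bbbk$. The $n$-th summand has degree $2n$, and $U$ acts by restriction from $S_{n+1}$ to $S_n$. The last two modules are finitely generated, since $S_n=R$ for large $n$. The three modules agree for $q>0$, while $\dim\oH^0(w)=b_0(w)-\min w$.
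\end{para}

\begin{para}{\bf The Euler characteristic.}
By definition $eu(w)=-\min w+\sum_q(-1)^qb_q(w)$. This equals $\sum_n\chi(S_n,S_n\cap\{0\})$. Counting cubes and using $\chi(R)=1$ gives
\begin{equation}\label{eq:eu}
eu(w)=-\sum_\square(-1)^{\dim\square}\,w(\square).
\end{equation}
\end{para}

\begin{para}\label{par:tower}{\bf Equivalence.}
A \emph{tower} is an increasing sequence of spaces $\{S_n\}_{n\in\Z}$ with a base point in $S_0\setminus S_{-1}$. Two towers are \emph{equivalent} if they are joined by a zigzag of maps which commute with the inclusions, preserve the base points, and are homotopy equivalences on every level. Weight functions with equivalent towers have the same graded root and the same modules $\bH^*$, $\bH^*_{red}$ and $\oH^*$.
\end{para}

\subsection{Posets}\label{ss:posets}
We identify a poset with its order complex, and we use two facts from \cite[1.3 and 1.6]{Q}. Order preserving maps $\psi\leq\psi'$ are homotopic. An order preserving map $\psi:P\to Q$ is a homotopy equivalence if $\psi^{-1}(Q_{\geq y})$ is contractible for every $y\in Q$. An \emph{upper set} is a subset which, together with any element, contains all larger ones.

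\section{Combinatorial splitting of lattice cohomology}

\subsection{Sums of weight functions}

\begin{theorem}\label{th:sum}
Let $w,w_1,\dots,w_k$ be weight functions on $R$ with $e\,w=\sum_iw_i$ for an integer $e\geq1$.

(a) If $\Bbbk$ is infinite, there is a spectral sequence with $E_1^q\simeq\oH^q(w)^{\oplus e}$ and $E^q_\infty\simeq\bigoplus_i\oH^q(w_i)$, whose differentials raise $q$ by one.

(b) There are integers $r_q\geq0$, with $r_0=e\min w-\sum_i\min w_i$, such that $e\,b_q(w)=\sum_ib_q(w_i)+r_q+r_{q+1}$.

(c) If $ej=\sum_ij_i$ with integers $j,j_i\geq0$, then $e\,b_q(w;j)\geq\sum_ib_q(w_i;j_i)$.
\end{theorem}

\begin{proof}
Let $C(w)$ be the free $\Bbbk[U]$--module on the cubes, with differential
$$\partial\square=\sum_{\square'}[\square:\square']\,U^{w(\square)-w(\square')}\,\square',$$
where $[\square:\square']$ is the incidence number. Regarding $U^j\square$ as a cube of $S_{w(\square)+j}$, we get $C(w)=\bigoplus_nC_*(S_n;\Bbbk)$. Let $\overline C(w)$ be the quotient by the submodule generated by the vertex $0$. Its homology is dual to $\oH^*(w)$, and is killed by a power of $U$.

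The complex $C(ew)$ arises from $C(w)$ by the base change $U\mapsto U^e$, which is free of rank $e$. Hence $\oH^*(ew)\simeq\oH^*(w)^{\oplus e}$ as vector spaces, and $b_q(ew;ej)=e\,b_q(w;j)$. So we may assume $e=1$.

(a) Choose distinct $a_1,\dots,a_k\in\Bbbk$. Let $\widetilde C$ be the module $\overline C(w)$ with the new differential
$$\widetilde\partial\square=\sum_{\square'}[\square:\square']\prod_i(U-a_i)^{w_i(\square)-w_i(\square')}\,\square'.$$
Filter $\widetilde C$ by the spans of the elements $U^j\square$ with $j+w(\square)\leq n$. The displayed product is monic of degree $w(\square)-w(\square')$. So this is a filtration by subcomplexes, with graded complex $\overline C(w)$. It is exhaustive and bounded below. We obtain a spectral sequence from $H_*(\overline C(w))$ to $H_*(\widetilde C)$.

Localize $\widetilde C$ at a maximal ideal $\mathfrak p$ of $\Bbbk[U]$. If $U-a_i\notin\mathfrak p$, rescaling each generator $\square$ by the unit $(U-a_i)^{-w_i(\square)}$ removes the $i$-th factor from $\widetilde\partial$. For $\mathfrak p=(U-a_i)$ we are left with the localization of $\overline C(w_i)$, written in the variable $U-a_i$. For any other $\mathfrak p$ we are left with $C_*(R,0)\otimes\Bbbk[U]_{\mathfrak p}$, which is acyclic. Therefore $H_*(\widetilde C)\simeq\bigoplus_iH_*(\overline C(w_i))$. All pages are finite dimensional, and dualizing gives (a).

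(b) Extending $\Bbbk$ does not change the dimensions, so we may apply (a). For $q\geq1$ let $r_q$ be the total rank of the differentials from degree $q-1$ to degree $q$. The inequality $r_0\geq0$ is clear, and the formula follows.

(c) The module $\bH^q_{red}(w)$ is dual to the torsion of the cokernel of $\partial:C_{q+1}(w)\to C_q(w)$. The minor of this map with set of rows $I$ and set of columns $J$ is $\delta_{IJ}U^{w(J)-w(I)}$. Here $\delta_{IJ}\in\Bbbk$ is the minor of the incidence matrix, and $w(I)=\sum_{\square\in I}w(\square)$. In particular the rank $\varrho$ of the map does not depend on $w$.

Let $U^{\lambda_1},\dots,U^{\lambda_\varrho}$ be the invariant factors, with $\lambda_1\leq\dots\leq\lambda_\varrho$. Then $\lambda_1+\dots+\lambda_t$ is the least degree of a nonzero minor of size $t$. Hence
\begin{equation}\label{eq:minors}
b_q(w;j)=\sum_t\min\{\lambda_t,j\}=\min_{\delta_{IJ}\neq0}\big\{w(J)-w(I)+(\varrho-|I|)\,j\big\},
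\end{equation}
where the empty minor is allowed. This is a minimum of linear forms in $(w,j)$, so it is superadditive.
\end{proof}

\subsection{Valued pairs. Independence of the presentation}

\begin{definition}\label{def:pair}
Consider $\cD=(A,B,K,\perp)$, where $A$ and $K\subset B$ are complex vector spaces and $\perp$ is a relation between $A$ and $B$. A \emph{presentation} of $\cD$ consists of chains of subspaces of finite codimension
$$A=A_v(0)\supset\dots\supset A_v(c),\qquad B_v(0)\subset\dots\subset B_v(c)=B,$$
indexed by a finite set $\cV$, such that $K=\bigcap_vB_v(0)$ and
$$s\perp\omega\iff\text{for every $v$ there is a $t$ with $s\in A_v(t)$ and $\omega\in B_v(t)$.}$$
If a presentation exists, we call $\cD$ a \emph{valued pair} and put $p=\dim B/K$.
\end{definition}

The elements orthogonal to a given element form a subspace. For $x\in R$ put
$$F(x)=\bigcap_vA_v(\lceil x_v\rceil),\qquad N(x)=\bigcap_vB_v(\lfloor x_v\rfloor),\qquad P(x)=(F(x),N(x)).$$
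Thus $s\perp\omega$ if and only if $s\in F(x)$ and $\omega\in N(x)$ for some $x$.

Let $\cP(\cD)$ be the set of all pairs of subspaces $(F,N)$ with $F\perp N$. It is ordered by inclusion and has the base point $P(0)=(A,K)$. Define
$$\mu(F,N)=\codim F+\codim N-p\ \in\Z\cup\{\infty\},\qquad w(x)=\mu(P(x)).$$
The pair $P(x)$ has a constant value $P(\square)$ on the interior of a cube, and it grows when we pass to a face. So $w$ is a weight function.

\begin{proposition}\label{prop:ind}
(a) For every upper set $\cU\subset\cP(\cD)$, the map $\square\mapsto P(\square)$ induces a homotopy equivalence $\{x\in R:P(x)\in\cU\}\to\cU$.

(b) The tower of $w$ is equivalent to the tower $\{\mu\leq n\}_n$. Hence the equivalence class $w(\cD)$ of $w$ does not depend on the presentation.

(c) $eu(w)=p$.
\end{proposition}

\begin{proof}
(a) Order the cubes of $\{x:P(x)\in\cU\}$ by reverse inclusion. The order complex is the barycentric subdivision, and $P$ is order preserving. Fix $(F,N)\in\cU$ and put
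$$\alpha_v=\max\{t:F\subset A_v(t)\},\qquad\beta_v=\min\{t:N\subset B_v(t)\}.$$
If $\alpha_v<\beta_v$, there are $s\in F\setminus A_v(\alpha_v+1)$ and $\omega\in N\setminus B_v(\alpha_v)$, and these are not orthogonal. Thus $\beta_v\leq\alpha_v$ for all $v$. The cubes of $R$ with $P(\square)\supset(F,N)$ are exactly those of the nonempty rectangle $\prod_v[\beta_v,\alpha_v]$. They satisfy $P(\square)\in\cU$, because $\cU$ is an upper set. So the fibres in \ref{ss:posets} are contractible.

(b) The maps in (a) commute with inclusions of upper sets and preserve the base points.

(c) If $\square$ has lowest vertex $l$ and highest vertex $l'$, then $w(\square)=\codim F(l')+\codim N(l)-p$. The signed number of cubes with highest vertex $l'$ is zero unless $l'=0$, and $F(0)=A$. The signed number of cubes with lowest vertex $l$ is zero unless $l=(c,\dots,c)$, and then $N(l)=B$. So only the constant $-p$ contributes to \eqref{eq:eu}.
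\end{proof}

\subsection{Retracts and interpolation}

\begin{para}\label{par:adm}
Let $\cD$ and $\cD_1$ be valued pairs, with functions $\mu$ and $\mu_1$. Call an order preserving map $\iota:\cP(\cD)\to\cP(\cD_1)$ \emph{admissible} if it preserves the base points and $\iota^{-1}(\cU)\to\cU$ is a homotopy equivalence for every upper set $\cU$. A composition of admissible maps is admissible. If $\iota$ is admissible, then $x\mapsto\mu_1(\iota P(x))$ is a weight function on the rectangle of $\cD$. It is equivalent to $w(\cD_1)$, by Proposition \ref{prop:ind} applied to the upper sets $\iota^{-1}\{\mu_1\leq n\}$.
\end{para}

\begin{lemma}\label{lem:retract}
Let $A_1\subset A'\subset A$ and $B_1\subset B'\subset B$ be subspaces, with linear projections $\pi:A'\to A_1$ and $\pi:B'\to B_1$. Assume that $\pi(K\cap B')\subset K$ and that
$$s\perp\omega\ \Longrightarrow\ \pi s\perp\omega\ \text{ and }\ s\perp\pi\omega\qquad(s\in A',\ \omega\in B').$$
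Put $\cD_1=(A_1,B_1,K\cap B_1,\perp)$. Then $\iota(F,N)=(\pi(F\cap A'),\pi(N\cap B'))$ is an admissible map $\cP(\cD)\to\cP(\cD_1)$. Moreover, $w-\mu_1\circ\iota\circ P$ is a weight function.
\end{lemma}

\begin{proof}
A presentation of $\cD$ restricts to one of $\cD_1$. For $Q=(F,N)\in\cP(\cD)$ put $Q'=(F\cap A',N\cap B')$. By the assumption, the componentwise sum $Q'+\iota Q$ is an orthogonal pair. The four terms of
$$Q\ \supset\ Q'\ \subset\ Q'+\iota Q\ \supset\ \iota Q$$
are order preserving in $Q$, and they have the same image under $\iota$. So they define homotopic self-maps of $\iota^{-1}(\cU)$. Since $\iota$ is the identity on $\cU$, the inclusion $\cU\subset\iota^{-1}(\cU)$ is a homotopy inverse of $\iota$. Also $\iota(A,K)=(A_1,K\cap B_1)$.

The flag $\ker\pi\subset A'\subset A$ expresses $\codim F$ as the sum of the codimensions of three graded pieces. The middle piece is $\pi(F\cap A')\subset A_1$, and the other two also grow with $F$. The same holds for $N$. This proves the last statement.
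\end{proof}

\begin{lemma}\label{lem:inter}
Let $t_1,\dots,t_d\in\C$ be distinct, let $x^1,\dots,x^d\in R$, and let $0\leq k<d$. Let $y_v$ be the $(k+1)$-st largest of the numbers $x^1_v,\dots,x^d_v$, counted with multiplicity.

(a) If $s\in A[t]$ has degree $\leq k$ and $s(t_a)\in F(x^a)$ for all $a$, then all coefficients of $s$ lie in $F(y)$.

(b) If $\omega\in B[t]$ has degree $\leq d-1-k$ and $\omega(t_a)\in N(x^a)$ for all $a$, then all coefficients of $\omega$ lie in $N(y)$.
\end{lemma}

\begin{proof}
Fix $v$. We have $x^a_v\geq y_v$ for at least $k+1$ indices $a$. So the reduction of $s$ modulo $A_v(\lceil y_v\rceil)$ has $k+1$ zeros, and it vanishes. We have $x^a_v\leq y_v$ for at least $d-k$ indices. So the reduction of $\omega$ modulo $B_v(\lfloor y_v\rfloor)$ has $d-k$ zeros, and it vanishes too.
\end{proof}

\subsection{The splitting theorem}\label{ss:split}
Let a finite group $G$ act linearly on $A$ and $B$, preserving $K$ and $\perp$. Write $1=\sum_i\epsilon_i$ in $\C[G]$, where the $\epsilon_i$ are primitive, pairwise orthogonal, self-adjoint idempotents. Each irreducible representation $\rho$ occurs $\dim\rho$ times among the modules $\C[G]\epsilon_i$. Let $\check\epsilon_i$ be the image of $\epsilon_i$ under the linear map $g\mapsto g^{-1}$. Put
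$$\cD_i=(\epsilon_iA,\ \check\epsilon_iB,\ \check\epsilon_iK,\ \perp_G),\qquad s\perp_G\omega\iff gs\perp\omega\ \text{ for all }g\in G.$$
If $G$ is abelian, the indices are the characters $\chi$. Then $\cD_\chi$ consists of the $\chi$--eigenspace of $A$ and the $\chi^{-1}$--eigenspace of $B$, and $\perp_G$ agrees with $\perp$ on them.

\begin{theorem}\label{th:split}
Each $\cD_i$ is a valued pair. Put $e=1$ if $G$ is abelian and $e=|G|$ otherwise. For a suitable presentation of $\cD$ (for any presentation, if $G$ is abelian) there are weight functions $w_{k,i}\sim w(\cD_i)$ with
$$e\,w=\sum_i\sum_{k=0}^{e-1}w_{k,i}.$$
\end{theorem}

\begin{proof}
{\bf Case A: $G$ is abelian.}
Assume first that $G$ is cyclic of order $d$, with generator $g$. Let $\zeta$ be a primitive $d$-th root of unity. For $0\leq k<d$ put $A_k=\ker(g-\zeta^k)\subset A$ and $B_k=\ker(g-\zeta^{-k})\subset B$. Fix $k$, and consider
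$$A'=A_0\oplus\dots\oplus A_k,\qquad B'=B_k\oplus\dots\oplus B_{d-1},$$
with their projections onto $A_k$ and $B_k$.

Suppose that $s=\sum_{i\leq k}s_i\in A'$ is orthogonal to $\omega=\sum_{j\geq k}\omega_j\in B'$. The polynomials $s(t)=\sum s_it^i$ and $\omega(t)=\sum\omega_jt^{d-1-j}$ have degrees $\leq k$ and $\leq d-1-k$. Their values at $\zeta^a$ are $g^as$ and $\zeta^{-a}g^a\omega$. These are orthogonal, so they lie in $F(x^a)$ and $N(x^a)$ for some $x^a\in R$. Lemma \ref{lem:inter} now gives $s_i\perp\omega_j$ for all $i\leq k\leq j$.

Since $K$ is $G$--stable, Lemma \ref{lem:retract} applies and yields admissible maps $\iota_k:\cP(\cD)\to\cP(\cD_k)$. The components of $\iota_k(F,N)$ are the graded pieces of $F$ and $N$ for the two flags obtained by varying $k$. Therefore $\mu=\sum_k\mu_k\circ\iota_k$.

A general abelian $G$ is a product of cyclic groups. Apply the above to the first factor. The remaining factors act on each $\cD_k$, so we can repeat the procedure. By composition we obtain admissible maps $\iota_\chi:\cP(\cD)\to\cP(\cD_\chi)$ with $\mu=\sum_\chi\mu_\chi\circ\iota_\chi$. By \ref{par:adm}, the functions $\mu_\chi\circ\iota_\chi\circ P$ give the splitting.

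\smallskip
{\bf Case B: $G=\{g_1,\dots,g_d\}$ is arbitrary.}
Adjoin to a presentation all its $G$--translates. Then $G$ permutes $\cV$, and $F(gx)=gF(x)$, $N(gx)=gN(x)$. Intersecting the subspaces $A_v(t)$, and also the subspaces $B_v(t)$, over each orbit in $\cV$ gives a presentation of $(A,B,K,\perp_G)$. By restriction it gives presentations of all the $\cD_i$. Their rectangle is the fixed set $R^G=[0,c]^{\cV/G}$. Let $w_i$ be their weight functions.

Fix distinct $t_1,\dots,t_d\in\C$. For $x\in R$ let $\widehat F(x)$ be the space of polynomials $s\in A[t]$ of degree $<d$ with $s(t_a)\in F(g_ax)$ for all $a$. Define $\widehat N(x)$ in the same way. Let $F^k(x)\subset A$ consist of the coefficients of $t^k$ in the elements of $\widehat F(x)$ of degree $\leq k$. Let $N^k(x)\subset B$ consist of the coefficients of $t^{d-1-k}$ in the elements of $\widehat N(x)$ of degree $\leq d-1-k$. Evaluation at the $t_a$ identifies the polynomials of degree $<d$ with $A^d$, respectively $B^d$. Hence
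$$\sum_{k=0}^{d-1}\codim F^k(x)=d\codim F(x),\qquad\sum_{k=0}^{d-1}\codim N^k(x)=d\codim N(x).$$

For a subspace $F\subset A$ put $\gr_iF=\epsilon_i(F\cap\bigoplus_{j\leq i}\epsilon_jA)\subset\epsilon_iA$. Define $\gr_iN\subset\check\epsilon_iB$ similarly. Set
$$w_{k,i}(x)=\codim\gr_iF^k(x)+\codim\gr_iN^k(x)-\dim(\check\epsilon_iB/\check\epsilon_iK).$$
The sum of these functions is $d\,w$. They are constant on open cubes and do not increase when we pass to a face. If $x\in R^G$, then $F^k(x)=F(x)$ and $N^k(x)=N(x)$. These spaces are $G$--stable, so their graded pieces are $F(x)\cap\epsilon_iA$ and $N(x)\cap\check\epsilon_iB$. Thus $w_{k,i}$ is a weight function which restricts to $w_i$ on $R^G$.

Let $\sigma_k(x)_v$ be the $(k+1)$-st largest of the numbers $(g_ax)_v$. Then $\sigma_k$ is a continuous retraction of $R$ onto $R^G$. Let $y$ lie on the segment from $x$ to $\sigma_k(x)$. Each coordinate of $g_ay$ lies between the corresponding coordinates of $g_ax$ and $\sigma_k(x)$. Hence
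$$F(g_ax)\cap F(\sigma_kx)\subset F(g_ay),\qquad N(g_ax)\cap N(\sigma_kx)\subset N(g_ay).$$
By Lemma \ref{lem:inter}, an element of $\widehat F(x)$ of degree $\leq k$ takes all its values in $F(\sigma_kx)$. So it belongs to $\widehat F(y)$, and $F^k(x)\subset F^k(y)$. In the same way $N^k(x)\subset N^k(y)$. Therefore $w_{k,i}(y)\leq w_{k,i}(x)$.

It follows that the linear homotopy from the identity to $\sigma_k$ is a strong deformation retraction of $\{w_{k,i}\leq n\}$ onto $\{w_i\leq n\}$, for every $n$. Thus $w_{k,i}\sim w_i$.
\end{proof}

\section{Analytic preliminaries. Unitary local systems}

\subsection{Bounded sections and square integrable forms}

\begin{para}\label{par:data}
Let $(X,o)$ be normal of dimension $\geq2$. Let $D$ be a nowhere dense analytic subset containing $o$ and the singular locus, and let $\V$ be a unitary local system on $X\setminus D$. A \emph{form} will be a holomorphic form of top degree with values in $\V^\vee$, defined outside $D$. For such a form $\omega$, the expression $|\omega|^2$ is a measure which needs no metric on $X$. Let $\cK$ be the sheaf on $X$ of locally square integrable forms. Define $\cD(X,\V)=(A,B,K,\perp)$ as follows:
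\begin{itemize}
\item $A$ consists of the germs at $o$ of bounded holomorphic sections of $\V\otimes\cO_{X\setminus D}$;
\item $B$ consists of the germs at $o$ of sections of $\cK$ over $X\setminus\{o\}$, and $K=\cK_o$;
\item $s\perp\omega$ if $|s|^2|\omega|^2$ is integrable near $o$.
\end{itemize}
Enlarging $D$ changes nothing, because bounded holomorphic functions and square integrable forms on a manifold extend across proper analytic subsets. We put
$$p_g(X,\V)=\dim B/K.$$
For an isolated singularity and $\V=\C$, this is the description of the geometric genus due to Laufer and Yau \cite{La,Yau}.
\end{para}

\subsection{Description on a resolution}\label{ss:res}
Let $\phi:\tX\to X$ be a resolution which is an isomorphism over $X\setminus D$. We require that $\phi^{-1}(D)$ is a simple normal crossing divisor and that $E=\phi^{-1}(o)=\bigcup_{v\in\cV}E_v$ is a divisor.

Take a polydisc with coordinates $z$ adapted to $\phi^{-1}(D)$. The local monodromies are unitary and commute. So there are a multivalued flat orthonormal frame $\{e_i\}$ and exponent vectors $a_i$, with entries in $[0,1)$, such that the sections $z^{a_i}e_i$ are single valued. They form a basis of Deligne's extension $\cE$ of $\V\otimes\cO$ to $\tX$ \cite{De}. Write
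$$s=\sum_is_i\,z^{a_i}e_i,\qquad\omega=\sum_j\omega_j\,z^{-a_j}e_j^*\,dz.$$
Laurent expansion shows that $s$ is locally bounded if and only if the $s_i$ are holomorphic. It also shows that $\omega$ is locally square integrable if and only if the $\omega_j$ are holomorphic. Thus $A=(\phi_*\cE)_o$ and $\cK=\phi_*(\cE^\vee\otimes\Omega^{\dim X}_{\tX})$.

In particular $A$ is finitely generated, and $\cK$ is coherent and torsion free. By normality $B\subset(\cK^{\vee\vee})_o$. So $B/K$ consists of sections of the coherent sheaf $\cK^{\vee\vee}/\cK$ supported at $o$, and it has finite length. Hence $p_g(X,\V)$ is finite. The elements of $B$, viewed as sections of $\cE^\vee\otimes\Omega^{\dim X}_{\tX}$, have poles only along $E$, and of bounded order.

If $E_v=\{z_1=0\}$, put
$$\ord_vs=\min_i\{\ord_{z_1}s_i+a_{i1}\},\qquad\ord_v\omega=\min_j\{\ord_{z_1}\omega_j-a_{j1}\}.$$
These are the growth exponents of $|s|$ and $|\omega|$ at a general point of $E_v$. We have $|s|^2|\omega|^2=\sum_{i,j}|s_i\omega_j\,z^{a_i-a_j}|^2|dz|^2$. A summand is locally integrable if and only if $s_i\omega_jz^{a_i-a_j}$ has order $>-1$ along every coordinate hyperplane. Along hyperplanes not contained in $E$ this is automatic. Therefore
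\begin{equation}\label{eq:perp}
s\perp\omega\iff\ord_vs>-1-\ord_v\omega\ \text{ for all }v\in\cV.
\end{equation}

\section{The analytic lattice cohomology of $(X,\V)$}

\subsection{Definition, independence of $\phi$ and the Euler characteristic}

\begin{para}\label{par:weight}{\bf The weight function.}
For nonzero $s$ and $\omega$, both sides of the inequality in \eqref{eq:perp} belong to $\Lambda_v=\bigcup_i(a_{i1}+\Z)$. Choose an integer $m\geq1$ such that, for each $v$, distinct elements of $\Lambda_v$ differ by at least $1/m$. In rank one we may take $m=1$. For integers $t\geq0$ put
$$A_v(t)=\{s\in A:\ord_vs\geq t/m\},\qquad B_v(t)=\{\omega\in B:-1-\ord_v\omega<t/m\}.$$
Choose $c\geq1$ with $B_v(c)=B$ for all $v$. With $F$ and $N$ as in section 3, the weight function of $(X,\V)$ is
$$w(x)=\dim A/F(x)+\dim B/N(x)-p_g(X,\V),\qquad x\in[0,c]^{\cV}.$$
\end{para}

\begin{lemma}\label{lem:pres}
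These subspaces form a presentation of $\cD(X,\V)$.
\end{lemma}

\begin{proof}
We have $A_v(0)=A$ and $\bigcap_vB_v(0)=K$. The codimensions are finite, since $A_v(t)\supset\mm_{X,o}^tA$ and $B_v(t)\supset K$. If $s\in A_v(t)$ and $\omega\in B_v(t)$, then the $v$-th inequality of \eqref{eq:perp} holds. Conversely, assume this inequality, with $s$ and $\omega$ nonzero. Its two sides differ by at least $1/m$. So $t=\min\{c,\lfloor m\ord_vs\rfloor\}$ satisfies $s\in A_v(t)$ and $\omega\in B_v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The definition of $\cD(X,\V)$ involves no resolution. So the independence and the value of the Euler characteristic follow from Lemma \ref{lem:pres} and Proposition \ref{prop:ind}.

Now let $X$ be a surface with rational homology sphere link, and take $D=\{o\}$. Let $\theta(h)$ be the character of $H$ attached to $h$ by the linking form, as in \cite{ANII}. The local system $\V$ attached to $h$ is the $\theta(h)$--eigensheaf of the direct image of $\C$ from $X_a$. Let $Z$ be the normalized pullback of $X_a$ to $\tX$. As $\cE$ is the sheaf of locally bounded sections, it is the $\theta(h)$--eigensheaf of the direct image of $\cO_Z$. This is the line bundle $\cO_{\tX}(-r_h)$ of \cite[\S5.1]{ANII}. With $m=1$ we get, at lattice points,
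$$F(l)=H^0(\cO_{\tX}(-r_h-l)),\qquad N(l)=H^0(\Omega^2_{\tX}(r_h+l)).$$
Their codimensions are the functions $\hh(l)$ and $\hh^\circ(l)$ of \cite[\S6.1]{ANII}, and $p_g(X,\V)=p_{g,h}$. So the two weight functions agree on the lattice.

In \cite{ANII} the weight of a cube is the largest weight of its vertices. We show that ours is the same. Let $\square$ have the vertices $l+E_J$, $J\subset I$, where $E_J=\sum_{v\in J}E_v$. Choose a maximal $J$ with $\hh^\circ(l+E_J)=\hh^\circ(l)$. By \cite[Lemma 6.3.1]{ANII}, the functions $\hh$ and $\hh^\circ$ never both change along an edge. Hence $F(l+E_J+E_v)=F(l+E_J)$ for all $v\in I\setminus J$. Intersecting these spaces gives $F(l+E_I)=F(l+E_J)$. Thus $w(\square)=w(l+E_J)$.
\end{proof}

\begin{remark}
For $\V=\C$ and $m=1$, the function $l\mapsto w(l/2)$ is the weight function which \cite{NS} attaches to the submodule $K\subset B$ and the divisorial valuations of $\phi$.
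\end{remark}

\begin{example}\label{ex:rat}
Suppose that $p_g(X,\C)=0$ and that $\V$ has rank one. For $s\in A$ and $\omega\in B$, the product $s\omega$ is an ordinary form, locally square integrable away from $o$, hence also at $o$. So $(A,B)$ is the largest element of $\cP(\cD(X,\V))$. By Proposition \ref{prop:ind}, $S_n$ is contractible for $n\geq-p_g(X,\V)$ and empty otherwise.
\end{example}

\section{Comparison of a covering with its base}

\subsection{Galois coverings}
In this section we enlarge $D$ so that $f$ is unramified over $X\setminus D$.

\begin{proof}[Proof of Theorem \ref{th:B}]
Give $f_*\C$ the metric for which the sheets are orthonormal. Identify it with its dual by summation over the sheets. Sections and forms of $(Y,f^*\V)$ are then the same as sections and forms of $(X,\V\otimes f_*\C)$. This identification preserves boundedness and local square integrability, so it identifies the spaces $A$, $B$ and $K$ of the two pairs.

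Computed on $X$, the function $|s|^2$ pulls back to $\sum_{g\in G}|gs|^2$, and the measure $|\omega|^2$ is the push-forward of the corresponding measure on $Y$. So the relation of $\cD(X,\V\otimes f_*\C)$ is the relation $\perp_G$ attached to the action of $G$ on $\cD=\cD(Y,f^*\V)$.

With the notation of \ref{ss:split}, $f_*\C$ is the orthogonal sum of the systems $\epsilon_if_*\C$. The dual of $\epsilon_if_*\C$ is $\check\epsilon_if_*\C$. If $\C[G]\epsilon_i\simeq\rho$, then $\epsilon_if_*\C\simeq\V_\rho$, and therefore $\cD_i\simeq\cD(X,\V\otimes\V_\rho)$. Now (a) is Theorem \ref{th:split}.

Part (b) follows from Theorem \ref{th:sum}(a). Parts (c) and (d) follow from Theorem \ref{th:sum}(b) and (c) after division by $e$. The resulting numbers $r_q$ are integers by induction on $q$.
\end{proof}

\begin{remark}
For $X_a\to X$, the splitting $w=\sum_hw_h$ gives a complex of free modules over $\Z[U_h:h\in H]$, with differential
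$$\partial\square=\sum_{\square'}[\square:\square']\prod_hU_h^{w_h(\square)-w_h(\square')}\,\square'.$$
Setting all the variables equal to $U$ gives the lattice chain complex of $X_a$. Setting $U_h=U$ and all the others equal to $1$ gives a complex whose graded dual computes $\bH^*_{an,h}(X,o)$. So all the modules in \cite[Question 6.5.1]{ANII} come from a single complex over $\Z$. The construction uses a decomposition of $H$ into cyclic groups with chosen generators. We do not claim that the complex, or the higher pages of the spectral sequence, are independent of the choices.
\end{remark}

The next statement is an analytic counterpart of the inequality of \cite{KL} for branched coverings.

\begin{corollary}
Let $g\in\mm_{X,o}$, and assume that $X$ and $Y=\{y^d=g\}\subset X\times\C$ are normal isolated singularities. Then $b_q(w_Y)\geq d\cdot b_q(w_X)$ for all $q$.
\end{corollary}

\begin{proof}
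The divisor of $g$ is smooth and reduced on $X\setminus\{o\}$. Hence, if $A$ and $B$ are the spaces of $(X,\C)$, those of the $k$-th character are $y^kA$ and $y^{-k}B$, for $0\leq k<d$. The factors $y^{\pm k}$ cancel in $|s|^2|\omega|^2$. So the posets $\cP$ are isomorphic, and the functions $\mu$ differ by a constant. Thus each character has the Betti numbers $b_q(w_X)$, and Theorem \ref{th:B}(c) applies.
\end{proof}

\subsection{Arbitrary finite maps}

\begin{proof}[Proof of Theorem \ref{th:C}]
Use the subscripts $X$ and $Y$ for the spaces of the two valued pairs. Pullback multiplies integrals by $d=\deg f$. So it embeds $A_X$ in $A_Y$ and $B_X$ in $B_Y$, compatibly with $\perp$, and $K_X=K_Y\cap B_X$.

By the Cauchy--Schwarz inequality, the trace of a form satisfies $|\Tr\omega|^2\leq d\,f_*|\omega|^2$. Hence $\pi=d^{-1}\Tr$ projects $B_Y$ onto $B_X$ and $K_Y$ onto $K_X$. Moreover, $s\perp\omega$ implies $s\perp\pi\omega$ when $s\in A_X$.

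Apply Lemma \ref{lem:retract} with $A'=A_1=A_X$, $B'=B_Y$ and $B_1=B_X$. By \ref{par:adm} we get $w_Y=w'+w''$, a sum of weight functions with $w'\sim w_X$. Theorem \ref{th:sum}(c), with $j=j+0$, finishes the proof.
\end{proof}

\section{Examples}

\subsection{Abelian coverings}
For an isolated hypersurface singularity $Y\subset\C^3$ and $\V=\C$ we have $A=\cO_{Y,o}$, $B=A\omega_0$ and $K=\mathfrak a\omega_0$. Here $\omega_0$ is the residue form and $\mathfrak a$ is the adjoint ideal. Moreover, $s\perp g\omega_0$ if and only if $sg\in\mathfrak a$.

For a convenient Newton nondegenerate equation, $\mathfrak a$ is generated by the monomials $x^iy^jz^k$ for which $(i+1,j+1,k+1)$ is an interior point of the Newton polyhedron \cite{MT}. This applies to all equations in this subsection.

\begin{example}{\bf The equivariant modules do not determine $\bH^*_{an}(X_a)$.}
For a Brieskorn equation, $\mathfrak a$ consists of the functions of weighted order $>a$, where $a$ is the degree minus the sum of the weights. The weighted order is a valuation. So there is a presentation with one index,
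$$A(t)=\{s:\ord s\geq t\},\qquad B(t)=\{g\omega_0:\ord g>a-t\},\qquad c=a+1.$$
From $t$ to $t+1$, the weight goes up by the dimension of the graded ring in degree $t$, and down by its dimension in degree $a-t$. We find:
$$\begin{array}{c|c|c|c|c|c|c}
Y&\text{weights}&a&\text{up at}&\text{down at}&\min w&b_0\\ \hline
x^2+y^3+z^{19}&57,38,6&13&0,6,12&1,7,13&0&3\\
x^3+y^4+z^7&28,21,12&23&0,12,21&2,11,23&-1&2
\end{array}$$
Both links are integral homology spheres. In both cases the subgroup $\Z_5\subset\C^*$ acts freely outside the origin. So $Y$ is the universal abelian covering of $X=Y/\Z_5$.

The degrees of a homogeneous basis of $B/K$ are the negatives of the entries in the column `down at'. In both cases these entries are $1,2,3$ modulo $5$. So the two quotients are rational and have the same equivariant genera. By Example \ref{ex:rat} they have the same collection $\{\bH^*_{an,h}\}_h$. By the table, their coverings have different lattice cohomologies.
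\end{example}

\begin{example}{\bf Equality occurs.}
For $Y=\{x^2+y^4+z^5=0\}$ we have $a=1$, and the weights of the lattice points are $0,1,0$. The involution $(x,y,z)\mapsto(-x,-y,z)$ fixes $1$ and $\omega_0$. So the quotient has the same weight function, with $b_0=1$, and all $r_q$ vanish in Theorem \ref{th:B}(c).
\end{example}

\begin{example}{\bf A nonzero differential.}
Let $Y=\{z^2=x^{13}+x^3y^3+y^{14}\}$. Then $\mathfrak a=(z,x^3,xy,y^3)$ and $p_g=5$. Let $\nu_1$ and $\nu_2$ be the orders of the restrictions to the $x$--axis and the $y$--axis, truncated at $3$. Then $sg\in\mathfrak a$ if and only if $\nu_i(s)+\nu_i(g)\geq3$ for $i=1,2$. So $A_i(t)=\{s:\nu_i(s)\geq t\}$ and $B_i(t)=\{g\omega_0:\nu_i(g)\geq3-t\}$ form a presentation on $[0,3]^2$.

A cube with lowest vertex $l\leq(2,2)$ and highest vertex $l'\geq(1,1)$ has weight
$$(l'_1+l'_2-1)+(5-l_1-l_2)-5=\dim\square-1.$$
So $S_0$ contains the boundary of $[1,2]^2$ and contains no square. Hence $b_1(w_Y)>0$.

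The group $\Z_{101}$ acts on $Y$ with weights $(3,10,70)$, freely outside the origin. The basis $\{1,x,x^2,y,y^2\}\cdot dx\wedge dy/z$ of $B/K$ has weights $-57,-54,-51,-47,-37$. None is zero modulo $101$, so $X=Y/\Z_{101}$ is rational. By Example \ref{ex:rat}, $\bH^1_{an,h}(X,o)=0$ for all $h$. Theorem \ref{th:C} for $X_a\to Y$ gives $\bH^1_{an}(X_a)\neq0$. So the spectral sequence of $X_a\to X$ has a nonzero differential.
\end{example}

\subsection{A non-Galois covering}

\begin{example}
Let $Y=\{z^{17}+xz^5+x^6+y^6=0\}$ and $f=(x,y):Y\to X=\C^2$. For $x\neq0$, the nonzero critical points of $z^{17}+xz^5$ are simple and have distinct nonzero critical values. So the monodromy group contains a transposition. It is transitive of prime degree, hence it is the full symmetric group. Thus $f_*\C=\C\oplus\W$ with $\W$ irreducible.

One blow up resolves $Y$, with a smooth plane sextic as exceptional curve. The form $\omega_0$ has a pole of order $4$ along it. So $\mathfrak a=\mm^4$, where $\mm=\mm_{Y,o}$, and $p_g(Y)=p_g(X,\W)=20$. The pair $(\mm^2,\mm^2\omega_0)$ gives $\min w_Y\leq4+4-20=-12$.

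The spaces of $(X,\W)$ consist of the functions and forms on $Y$ of trace zero. Let $(F,N)\in\cP(\cD(X,\W))$. If $N\subset\mm^3\omega_0$, then $\codim N\geq10$ and $\mu(F,N)\geq-10$.

Otherwise, consider the exceptional curve $E_v$ of the blow up of $o\in\C^2$. Near its general point $f$ has five unramified sheets, which correspond to the sextic, and twelve sheets on which $z^{12}$ is asymptotic to $-x$. The first five show that $N$ contains a form with $\ord_v\leq-2$. By \eqref{eq:perp}, all elements of $F$ have $\ord_v>1$. The other twelve show that the trace-free part of $z^i$ has $\ord_v=i/12$ for $1\leq i\leq11$. Hence $\codim F\geq11$ and $\mu(F,N)\geq-9$.

So the weight function of $(X,\W)$ has minimum at least $-10$, and that of $(X,\C)$ has minimum $0$. Their sum exceeds $\min w_Y$. Consequently, for no $e$ can $e\,w_Y$ be a sum of $e$ weight functions equivalent to the first and $e$ equivalent to the second. The Galois assumption in Theorem \ref{th:B}(a) therefore cannot be dropped.
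\end{example}

\end{document}
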